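\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Beyond Minimal Sets of Critical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Optimized Buchberger Algorithm of Caboara, Kreuzer and Robbiano takes homogeneous input and treats a set of critical pairs which minimally generates the syzygies of the leading terms. We show that less is enough: the pairs only have to generate these syzygies, modulo trivial ones, \emph{locally at the associated primes} of the leading term module. When there are no embedded primes, this condition is also necessary for every criterion that looks only at the leading terms. We obtain an algorithm which accepts arbitrary input and, for homogeneous input, treats only a subset of a minimal system of generators. The saving can be a factor proportional to the size of the Gr\"obner basis.
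\end{abstract}

\section{Introduction}

How many critical pairs does one have to examine to know that a tuple is a Gr\"obner basis? The classical answer is that any set of pairs generating the syzygies of the leading terms will do. The criteria of Buchberger \cite{B} and of Gebauer and M\"oller \cite{GM} find small generating sets. For homogeneous input, Caboara, Kreuzer and Robbiano \cite[Section 5]{CKR} gave an algorithm whose treated pairs form a minimal one. For ideals, the product criterion may remove some further pairs.

Hong and Perry \cite{HP} discovered that this is not the end of the story. They determined when, for three polynomials, two pairs take care of the third, and found cases not explained by Buchberger's criteria. Perry \cite{P} extended the sufficient condition to longer chains of polynomials. In these results a pair is saved because the polynomials of the chain turn out to have a common factor, and the reductions may use only the polynomials of the chain. Signature-based algorithms \cite{F,RS} follow a different route and use more information than the leading terms.

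In this paper we call a set of pairs a \emph{test set} if it certifies the Gr\"obner basis property for all tuples with the given leading terms, whatever the term ordering. We first prove a local form of Buchberger's criterion. Then we construct tuples which show that it is sharp, and finally we turn it into an algorithm. There are three gains.

The first is a stronger criterion. A set of pairs is a test set as soon as it generates the syzygies, modulo trivial ones, at each associated prime of the leading term module (Theorem~\ref{local}). This holds for modules, needs no grading, and is checked by testing graphs for connectedness.

The second is a matching lower bound. If there are no embedded primes, then there are \emph{no other} test sets (Theorem~\ref{converse} and Corollary~\ref{exact}). This covers zero-dimensional ideals, squarefree leading terms and Cohen--Macaulay leading term modules, with any number of generators and over every field. For zero-dimensional ideals it proves that minimal generating sets, combined with the product criterion, cannot be improved.

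The third is an improvement of the main theorem of \cite{CKR}. The algorithm of Theorem~\ref{algo} does not need homogeneous input. For homogeneous input it never treats more pairs than the algorithm of \cite{CKR}, and it can treat far fewer. For the maximal minors of a generic $2\times n$ matrix it treats $(n-1)(n-2)$ pairs instead of $n(n-1)(n-2)/3$. In another family with $s$ elements it treats $3s/2-2$ pairs instead of $s^2/4$.

One would like the local condition to be necessary in all cases. At embedded primes this is false (Example~\ref{embedded}). We account for common factors exactly (Proposition~\ref{factor}), but we do not describe the test sets for all leading terms with embedded primes.

Several of our tools are classical. Lifting relations in a weighted homogenization comes from the theory of flat degenerations \cite{A}, \cite[Chapter 15]{E}, and viewing the obstructions as a homomorphism on syzygies modulo trivial ones is the idea behind the functor $T^2$ of \cite{LS}. Our lower bounds perturb distractions of monomial ideals \cite{H,BCR}. Describing syzygies of terms by graphs is also well known; see \cite[Chapter 3]{MS}. The terminology follows \cite{KR}.

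\section{Background on Liftings and Test Sets}

Let $K$ be a field, let $P=K[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$, and let $F=P^r$ have basis $e_1,\dots,e_r$. By an \textbf{ordering} we mean a module term ordering $\sigma$ on $F$ which is compatible with some term ordering on $P$, that is, $t>t'$ implies $te_\gamma>_\sigma t'e_\gamma$ for all $\gamma$. Compatibility is automatic for $r=1$ and holds for the usual module orderings; see also Remark~\ref{compat}.

Fix a tuple of terms $\T=(t_1e_{\gamma_1},\dots,t_se_{\gamma_s})$. It generates a module $L=I_1e_1\oplus\dots\oplus I_re_r$ with monomial ideals $I_\gamma$. The set $\Ass(F/L)$ is the union of the sets $\Ass(P/I_\gamma)$. Every prime in $\Ass(P/I_\gamma)$ is generated by a possibly empty set of indeterminates and has the form $I_\gamma:w$ for a term $w$.

Let $Z\subseteq P^s$ be the syzygy module of $\T$, and let $\eps_1,\dots,\eps_s$ be the basis of $P^s$. A \textbf{critical pair} is an unordered pair $(i,j)$ with $i\ne j$ and $\gamma_i=\gamma_j$. We put $\ell_{ij}=\lcm(t_i,t_j)$ and
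\[
\sigma_{ij}=\frac{\ell_{ij}}{t_i}\,\eps_i-\frac{\ell_{ij}}{t_j}\,\eps_j .
\]
These elements generate $Z$. For a set $\Theta$ of critical pairs, $\langle\Theta\rangle$ denotes the module generated by the corresponding $\sigma_{ij}$.

\begin{definition}
Let $\G=(g_1,\dots,g_s)$ be a tuple of monic vectors with $\LT_\sigma(g_k)=t_ke_{\gamma_k}$.
\begin{itemize}
\item[a)] The pair $(i,j)$ \textbf{lifts} if $S_{ij}=(\ell_{ij}/t_i)g_i-(\ell_{ij}/t_j)g_j$ can be written as $\sum_k f_kg_k$ with $\LT_\sigma(f_kg_k)<_\sigma\ell_{ij}e_{\gamma_i}$ whenever $f_k\ne0$.
\item[b)] A set $\Theta$ of critical pairs is a \textbf{test set} for $\T$ if, for every ordering $\sigma$ and every such $\G$, the tuple $\G$ is a $\sigma$-Gr\"obner basis of $\langle\G\rangle$ provided that all pairs in $\Theta$ lift.
\end{itemize}
\end{definition}

A pair whose S-vector reduces to zero lifts, and in a Gr\"obner basis all pairs lift. The classical criterion says that $\Theta$ is a test set if $\langle\Theta\rangle=Z$; see \cite[Section 2.3]{KR}.

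\begin{definition}
A \textbf{trivial syzygy} is an element $u\,(t_j\eps_i-t_i\eps_j)$, where $(i,j)$ is a critical pair and $u=\prod_{\delta\ne\gamma_i}t_{k_\delta}$ for some indices $k_\delta$ with $\gamma_{k_\delta}=\delta$. Let $Z^0$ be the module generated by the trivial syzygies.

We call $\Theta$ \textbf{complete at} a prime $\p$ if $(\langle\Theta\rangle+Z^0)_\p=Z_\p$. We call it \textbf{locally complete} if it is complete at every $\p\in\Ass(F/L)$.
\end{definition}

For $r=1$ we have $u=1$, so that $Z^0$ is generated by the Koszul syzygies.

Completeness is a combinatorial property. Let $\p=(X)$ for a set $X$ of indeterminates. Write every term as $t=\bar t\,\hat t$, where $\bar t$ involves only indeterminates in $X$ and $\hat t$ involves none of them. For an index $\gamma$ and a term $m\in K[X]$, let $\Gamma_\gamma(m)$ be the graph with vertex set $\{k\mid\gamma_k=\gamma,\ \bar t_k\text{ divides }m\}$ and with the following edges between these vertices:
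\begin{itemize}
\item the pairs in $\Theta$;
\item if $I_\delta\not\subseteq\p$ for all $\delta\ne\gamma$, also the \textbf{trivial edges} $(i,j)$, those for which $\bar t_i\bar t_j$ divides $m$.
\end{itemize}

\begin{lem}\label{graph}
The set $\Theta$ is complete at $\p=(X)$ if and only if all non-empty graphs $\Gamma_\gamma(m)$ are connected. It suffices that $i$ and $j$ are joined by a path in $\Gamma_{\gamma_i}(\bar\ell_{ij})$ for every critical pair $(i,j)$.
\end{lem}

\begin{proof}
The modules $Z$, $Z^0$ and $\langle\Theta\rangle$ are direct sums over $\gamma$, and they are $\mathbb Z^n$-graded if $\eps_k$ gets the multidegree of $t_k$. Hence we may invert the indeterminates outside $X$ instead of localizing at $\p$. It is then enough to look at the multidegrees of terms $m\in K[X]$.

In this multidegree the $\gamma$-part of the free module has the basis $b_k=(m/t_k)\eps_k$, indexed by the vertices of $\Gamma_\gamma(m)$. The module $Z$ gives the hyperplane where the coordinates sum to zero, and a pair $(i,j)\in\Theta$ of vertices contributes $b_i-b_j$. If $I_\delta\not\subseteq\p$ for all $\delta\neq\gamma$, then $u$ can be chosen to be a unit, and $Z^0$ contributes $b_i-b_j$ exactly for the trivial edges. Otherwise the $\gamma$-part of $Z^0$ lies in $\p Z$ and may be ignored by Nakayama's lemma. The differences span the hyperplane exactly when the graph is connected. The last claim holds because the $\sigma_{ij}$ generate $Z$.
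\end{proof}

We also need a standard approximation of orderings by weights.

\begin{lem}\label{weights}
Given finitely many inequalities $te_\gamma>_\sigma t'e_\delta$, there are positive integer weights for the indeterminates and integer weights for the $e_\gamma$ such that in each inequality the left side has the larger weight.
\end{lem}

\begin{proof}
Add the inequalities $x_\kappa e_1>_\sigma e_1$. If no weights exist, then by Gordan's theorem of the alternative there is a non-empty list of these inequalities, with repetitions, such that $\prod t=\prod t'$ and each $e_\gamma$ occurs equally often on both sides. Regarded as arrows $\gamma\to\delta$, they decompose into cycles. Chaining suitable multiples of the inequalities of one cycle, and using compatibility, gives $\prod t>\prod t'$ for that cycle. Multiplying over all cycles gives a contradiction.
\end{proof}

\section{Localizing the Critical Syzygies}

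\begin{thm}[\textbf{Local Buchberger Criterion}]\label{local}
Let $\G$ be a tuple of monic vectors with leading terms $\T$, let $M=\langle\G\rangle$, and suppose that all pairs in $\Theta$ lift.
\begin{itemize}
\item[a)] If $\Theta$ is complete at a prime $\p$, then $\LT_\sigma(M)_\p=L_\p$.
\item[b)] If $\Theta$ is locally complete, then $\G$ is a $\sigma$-Gr\"obner basis of $M$.
\end{itemize}
In particular, every locally complete set is a test set.
\end{thm}

\begin{proof}
To prove a), let $v\in M$ be monic. We have to find $u\in P\setminus\p$ with $u\LT_\sigma(v)\in L$. Fix a lifting $S_{ij}=\sum f_kg_k$ for every pair in $\Theta$. By Lemma~\ref{weights} we can choose weights with two properties. In $v$ and in each $g_k$, the leading term is heavier than all other terms. In each lifting, $\ell_{ij}e_{\gamma_i}$ is heavier than $t\,t_ke_{\gamma_k}$ for all $k$ and all terms $t$ of $f_k$.

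Homogenize with a new indeterminate $h$ of weight one. We get vectors $\tilde v,\tilde g_1,\dots,\tilde g_s\in F[h]$ which are congruent modulo $h$ to the leading terms of $v,g_1,\dots,g_s$. Let $\widetilde M=\langle\tilde g_1,\dots,\tilde g_s\rangle$ and $A=F[h]/\widetilde M$. For $z\in Z$ the vector $\sum z_k\tilde g_k$ is divisible by $h$. Thus we have a $P$-linear map
\[
\rho\colon Z\longrightarrow(0:_Ah),\qquad z\longmapsto h^{-1}\sum_k z_k\tilde g_k+\widetilde M .
\]
It is surjective. Indeed, suppose that $ha=\sum(z_k+hz'_k)\tilde g_k$ with $a\in F[h]$, $z_k\in P$ and $z_k'\in P[h]$. Setting $h=0$ shows $z\in Z$, and then $\rho(z)=a+\widetilde M$. The case $a=0$ shows that $\rho$ vanishes on the reduction modulo $h$ of every syzygy of $(\tilde g_1,\dots,\tilde g_s)$.

For $(i,j)\in\Theta$, the homogenized lifting is such a syzygy, and it reduces to $\sigma_{ij}$. Next consider a trivial syzygy with indices $i,j,k_\delta$. The $r+1$ vectors $\tilde g_i,\tilde g_j,\tilde g_{k_\delta}$ in $P[h]^r$ satisfy Cramer's relation, whose coefficients are the signed maximal minors of their matrix. Modulo $h$ this relation is the given trivial syzygy, up to sign.

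Consequently $(0:_Ah)$ is a quotient of $Z/(\langle\Theta\rangle+Z^0)$, and its localization at $\p$ is zero. By induction on $e$, every element of $A$ which is killed by $h^e$ is killed by some element of $P\setminus\p$. Since $v\in M$, we have $h^e\tilde v\in\widetilde M$ for some $e$. Hence $u\tilde v\in\widetilde M$ for some $u\in P\setminus\p$, and setting $h=0$ gives $u\LT_\sigma(v)\in L$.

Now we prove b). Every associated prime of $\LT_\sigma(M)/L$ is an associated prime of $F/L$. By a), none of the latter is in the support of $\LT_\sigma(M)/L$. So this module is zero.
\end{proof}

\begin{remark}\label{compat}
The compatibility of the ordering cannot be dropped. In $K[x,y,z]^2$, compare positions first, with $e_1>e_2$, and use $x>y$ in the first component but $y>x$ in the second. Let
\[
\G=(e_1,\ (x+y)e_1,\ ze_1+e_2,\ (x+y)e_2).
\]
Then $\Ass(F/L)=\{(y)\}$, and $\Theta=\{(1,2),(2,3)\}$ is complete at $(y)$. Both pairs lift, since $S_{12}=-yg_1$ and $S_{23}=yg_3-g_4$. But $e_2\in\langle\G\rangle\setminus L$.
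\end{remark}

\section{Which Critical Pairs Are Necessary}

We now show that a failure of completeness can be realized by an actual tuple of vectors.

\begin{thm}[\textbf{Necessity of the Local Conditions}]\label{converse}
Let $\p\in\Ass(F/L)$. Suppose that $\p$ is minimal in $\Ass(F/L)$, or that it is associated to $P/I_\gamma$ for at least two indices $\gamma$. Then every test set is complete at $\p$.
\end{thm}

\begin{proof}
Let $\p=(X)$, and assume that $\Theta$ is not complete at $\p$. By Lemma~\ref{graph} some graph $\Gamma_\gamma(m)$ is disconnected. We fix $\gamma$ and take $m$ minimal with respect to divisibility. We order $F$ by position first, with $e_\gamma$ largest, and then lexicographically.

\medskip\noindent
\emph{Step 1.} We choose a connected component $C$ of $\Gamma_\gamma(m)$, an index $\delta$, and a term $w$ such that
\begin{equation}\label{eq:w}
I_\delta:w=\p\qquad\text{and}\qquad we_\delta<_\sigma\bar t_ke_\gamma\quad\text{for all }k\in C .
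\end{equation}

Case A: $\p\in\Ass(P/I_\delta)$ for some $\delta\ne\gamma$. Take any $C$ and any term $w$ with $I_\delta:w=\p$.

Case B: there is no such $\delta$. By hypothesis, $\p$ is then a minimal prime of $I_\gamma$ and contains none of the other ideals $I_{\gamma'}$. So the trivial edges are present, and the ideal $\bar I=(\bar t_k\mid\gamma_k=\gamma)$ of $K[X]$ is proper and contains a power of every $x\in X$. We put $\delta=\gamma$.

For a connected component $C$, let $X_C$ be the set of indeterminates dividing $m/\bar t_k$ for some $k\in C$, and let $m_C=\prod_{x\in X_C}x^{\deg_xm}$. If $x$ divides $m$, the vertices $k$ for which $x$ divides $m/\bar t_k$ are those of the subgraph $\Gamma_\gamma(m/x)$. By the choice of $m$ they all lie in one component. Hence the sets $X_C$ are pairwise disjoint.

We claim that $m_C\notin\bar I$ for some $C$. Otherwise take two components $C\neq C'$ and vertices $l,l'$ such that $\bar t_l$ divides $m_C$ and $\bar t_{l'}$ divides $m_{C'}$. As $\bar I$ is proper, $X_C$ and $X_{C'}$ are not empty. The elements of $X_{C'}$ divide $m/\bar t_l$, so $l\in C'$. In the same way $l'\in C$. But $\bar t_l\bar t_{l'}$ divides $m$, so $(l,l')$ is a trivial edge. This is a contradiction.

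Fix such a $C$. Among the multiples of $m_C$ which are terms of $K[X]$ outside $\bar I$, let $\bar w$ be maximal with respect to divisibility. Put $w=\bar w\prod_{k=1}^s\hat t_k$. Then $I_\gamma:w=\p$. Since $m\in\bar I$, there is an $x'\in X$ with $\deg_{x'}w<\deg_{x'}m$. It is not in $X_C$, so $\deg_{x'}t_k=\deg_{x'}m$ for all $k\in C$. We make $x'$ the largest indeterminate, and \eqref{eq:w} follows.

\medskip\noindent
\emph{Step 2.} We construct the tuple. Let $c=\gcd(\bar t_k\mid k\in C)$. For $x\in X$ and $a\ge0$, put $\alpha_{x,a}=1$ if $\deg_xc\le a<\deg_xm$, and $\alpha_{x,a}=0$ otherwise. For a term $t$ define
\[
f(t)=\hat t\,\prod_{x\in X}\ \prod_{0\le a<\deg_xt}(x+\alpha_{x,a}).
\]
If $t'$ divides $t$, then $f(t)/f(t')$ is a monic polynomial with leading term $t/t'$. For $k\in C$ we have $\deg_xc\le\deg_xt_k\le\deg_xm$ for all $x\in X$. Therefore every multiple $t$ of $t_k$ satisfies
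\begin{equation}\label{eq:eval}
\hat t_k\,\frac{f(t)}{f(t_k)}\equiv
\begin{cases}\hat t&\text{if $\bar t$ divides $m$,}\\0&\text{otherwise}\end{cases}
\pmod{\p}.
\end{equation}
Let $v=we_\delta$ in Case A and $v=f(w)e_\gamma$ in Case B, and put
\[
g_k=\begin{cases}
f(t_k)e_\gamma+\hat t_k\,v&\text{if }k\in C,\\
f(t_k)e_\gamma&\text{if $k\notin C$ and $\gamma_k=\gamma$,}\\
t_ke_{\gamma_k}&\text{if }\gamma_k\ne\gamma .
\end{cases}
\]
By \eqref{eq:w}, the tuple $\G=(g_1,\dots,g_s)$ has the leading terms $\T$.

We claim that, for each $x\in X$, the vector $xv$ is a multiple of some $g_l$. In Case A this follows from $xw\in I_\delta$. In Case B we have $\alpha_{x,\deg_xw}=0$: for $x\in X_C$ this holds because $\deg_xw\ge\deg_xm$, and for $x\notin X_C$ because $\deg_xc=\deg_xm$. Hence $xf(w)=f(xw)$. Choose $l$ with $\gamma_l=\gamma$ such that $\bar t_l$ divides $x\bar w$. If $l\in C$, then $m/\bar t_l$ involves only $X_C$, and $m_C$ divides $\bar w$. So $m$ divides $x\bar w$, and we may replace $l$ by any vertex outside $C$. Thus we can assume $l\notin C$. Then $t_l$ divides $xw$, and $xv=(f(xw)/f(t_l))\,g_l$.

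\medskip\noindent
\emph{Step 3.} We check the pairs. Those with $\gamma_i\ne\gamma$ have S-vector zero. Let $\gamma_i=\gamma_j=\gamma$ and $\ell=\ell_{ij}$, and let $\chi$ be the indicator function of $C$. Then
\begin{equation}\label{eq:S}
\frac{f(\ell)}{f(t_i)}\,g_i-\frac{f(\ell)}{f(t_j)}\,g_j=Ev,
\qquad\text{where }E=\chi(i)\,\hat t_i\frac{f(\ell)}{f(t_i)}-\chi(j)\,\hat t_j\frac{f(\ell)}{f(t_j)} .
\end{equation}
By \eqref{eq:w}, all terms of $Ev$ are smaller than $\ell e_\gamma$. By \eqref{eq:eval}, modulo $\p$ we have $E\equiv(\chi(i)-\chi(j))\hat\ell$ if $\bar\ell$ divides $m$, and $E\equiv0$ otherwise.

Let $(i,j)\in\Theta$. If $\bar\ell$ divides $m$, then $(i,j)$ is an edge of $\Gamma_\gamma(m)$ and $\chi(i)=\chi(j)$. So $E\in\p$ in both cases. Every term of $E$ is then divisible by some $x\in X$, and the claim of Step 2 writes $Ev$ as a sum of multiples of the $g_l$ with leading terms smaller than $\ell e_\gamma$. The left side of \eqref{eq:S} differs from $S_{ij}$ by multiples of $g_i$ and $g_j$ with the same property. Hence $(i,j)$ lifts.

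Finally, take $i\in C$ and a vertex $j\notin C$. Then $E\equiv\hat\ell\pmod\p$. From \eqref{eq:S} and $\p v\subseteq\langle\G\rangle$ we get $\hat\ell v\in\langle\G\rangle$. The leading term $\hat\ell we_\delta$ of this vector is not in $L$, because $I_\delta:w=\p$. So $\G$ is not a Gr\"obner basis, and $\Theta$ is not a test set.
\end{proof}

\begin{example}
Let $\T=(x^2,xy,y^2)$ and $\Theta=\{(2,3)\}$. With $m=x^2y$, $C=\{1\}$ and $w=y$, the construction gives $\G=(x^2+y+1,\ xy+x,\ y^2+y)$. Here $S_{23}=0$, but $(y+1)g_1-xg_2-g_3=y+1$.
\end{example}

\begin{remark}
The tuples $\G$ can be made homogeneous at the cost of one indeterminate. Homogenize $\G$, the liftings and the vector $\hat\ell v$ as in the proof of Theorem~\ref{local}. Order the terms by weight, then by the exponent of $h$ in reverse, and then by $\sigma$. The leading terms and the liftings are preserved, and the new module contains a vector with leading term $h^e\hat\ell we_\delta$.
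\end{remark}

Theorems~\ref{local} and~\ref{converse} together give the following characterization.

\begin{cor}[\textbf{Characterization of Test Sets}]\label{exact}
Suppose that $F/L$ has no embedded primes or, more generally, that each of its embedded primes is associated to $P/I_\gamma$ for at least two indices $\gamma$. Then $\Theta$ is a test set if and only if it is locally complete.

In particular, if $r=1$ and $P/I_1$ is zero-dimensional, then $\Theta$ is a test set if and only if $\langle\Theta\rangle+Z^0=Z$.
\end{cor}

For squarefree terms the conditions are especially simple.

\begin{cor}\label{sqfree}
Let $r=1$ and let $t_1,\dots,t_s$ be squarefree. Then $\Theta$ is a test set if and only if the following conditions hold for every minimal prime $(X)$ of $I_1$.
\begin{itemize}
\item[a)] For each $x\in X$, the graph induced by $\Theta$ on $\{k\mid\bar t_k=x\}$ is connected.
\item[b)] If $\deg\bar t_k\ge2$, there is a path in $\Theta$ from $k$ to an index $l$ such that $\bar t_l$ properly divides $\bar t_k$ and all earlier vertices $k'$ of the path have $\bar t_{k'}=\bar t_k$.
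\end{itemize}
\end{cor}

\begin{proof}
We use Corollary~\ref{exact} and Lemma~\ref{graph}. The terms $\bar t_k$ generate $(X)$. So none of them is $1$, and every $x\in X$ occurs among them. Condition a) says that $\Gamma_1(x)$ is connected. In $\Gamma_1(\bar t_k)$, no trivial edge meets a vertex $k'$ with $\bar t_{k'}=\bar t_k$, so the connectedness of this graph implies b). Conversely, b) and induction join every vertex of $\Gamma_1(m)$ to a vertex $l$ with $\bar t_l\in X$. Two such vertices are joined by a) or by a trivial edge.
\end{proof}

For ideals we can also remove the embedded primes which come from a common factor. The proof extends the common factor argument of \cite{HP,P} from chains to arbitrary sets of pairs.

\begin{prop}\label{factor}
Let $r=1$ and $t=\gcd(t_1,\dots,t_s)$. Then $\Theta$ is a test set for $\T$ if and only if it is a test set for $(t_1/t,\dots,t_s/t)$ and is complete, with respect to $\T$, at $(x)$ for every indeterminate $x$ dividing $t$.
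\end{prop}

\begin{proof}
Multiplying a tuple by a monic polynomial affects neither the lifting of a pair nor the Gr\"obner basis property. Moreover, each $(x)$ in question is a minimal prime of $I_1$. So the conditions are necessary, by Theorem~\ref{converse}.

Conversely, suppose that they hold and that the pairs in $\Theta$ lift for $\G$. Write $\langle\G\rangle=gJ$, where $g$ is the monic greatest common divisor of the $g_k$. The ideal $J$ lies in no prime of height one. Since $P/J$ and $P/\LT_\sigma(J)$ have the same dimension, the same is true of $\LT_\sigma(J)$. Thus $\LT_\sigma(\langle\G\rangle)_{(x)}$ is generated by $\LT_\sigma(g)$, whereas $(I_1)_{(x)}$ is generated by $t$. By Theorem~\ref{local}.a, the exponents of $x$ in $\LT_\sigma(g)$ and $t$ agree for every $x$ dividing $t$. As $\LT_\sigma(g)$ divides $t$, we get $\LT_\sigma(g)=t$. Now $\G/g$ has the leading terms $t_k/t$, and the pairs in $\Theta$ lift for it. Hence $\G/g$ is a Gr\"obner basis, and so is $\G$.
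\end{proof}

\begin{example}\label{embedded}
Let $\T=(x^2,xz,xy)$ and $\Theta=\{(1,2),(2,3)\}$. The set $\Theta$ is complete at $(x)$ and the cofactors $x,z,y$ are pairwise coprime. So $\Theta$ is a test set, as also follows from \cite{HP,P}. But it is not complete at the embedded prime $(x,y,z)$, since $\Gamma_1(x^2y)$ consists of two isolated vertices. Thus the hypothesis of Corollary~\ref{exact} cannot simply be omitted.
\end{example}

Test sets do not depend on an ordering or a grading. In \cite{CKR} both are part of the input, so one may ask for a criterion that exploits them completely. Such a criterion would have to decide the solvability of polynomial equations over $K$.

\begin{prop}\label{hard}
From a finite system of polynomial equations with integer coefficients one can construct a tuple of terms in some $P^3$ and a critical pair $\pi$ with the following property. Grade $P$ by the identity matrix, give $e_1,e_2,e_3$ degree zero, and compare positions first, with $e_1>e_2>e_3$. Then there is a homogeneous tuple with these leading terms in which $\pi$ is the only pair that does not lift if and only if the system has a solution in $K$.
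\end{prop}

\begin{proof}
Consider a simple graph in which each edge is either \emph{vertical} or has a \emph{colour}. Take an indeterminate $x_k$ for each vertex, and an indeterminate $y_{\eta,k}$ for each coloured edge $\eta$ and each end $k$ of $\eta$. Put $t_k=x_k\prod_{\eta\ni k}y_{\eta,k}$, and put $u_\eta=y_{\eta,k}y_{\eta,l}$ for a coloured edge $\eta=kl$. The leading terms are:
\begin{itemize}
\item all $t_ke_1$ and all $u_\eta e_2$;
\item $t_kt_le_2$ if $kl$ is not an edge, and $t_kt_le_3$ if $kl$ is not a coloured edge (here $k\ne l$);
\item $u_\eta u_{\eta'}e_3$ if $\eta$ and $\eta'$ have different colours.
\end{itemize}
The homogeneous monic vectors with leading terms $t_ke_1$ and $u_\eta e_2$ have the form $t_k(e_1+p_ke_2+q_ke_3)$ and $u_\eta(e_2+\lambda_\eta e_3)$ with $p_k,q_k,\lambda_\eta\in K$. A lifting of $(i,j)$ can be taken homogeneous, so it uses only vectors whose term in $P$ divides $\ell_{ij}$. Hence the pair of $t_ke_1$ and $t_le_1$ lifts exactly when $p_k=p_l$ if $kl$ is vertical, and exactly when $q_k-q_l=\lambda_{kl}(p_k-p_l)$ if $kl$ is coloured. The pair of two edges of equal colour lifts exactly when $\lambda_\eta=\lambda_{\eta'}$. All other pairs always lift. So we are placing points $(p_k,q_k)$ in the plane, with one slope for each colour.

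Now we use von Staudt's constructions. After introducing new unknowns, the system consists of $a_1=1$ and of equations $a_i+a_j=a_k$ with $i\ne k$ and $a_ia_j=a_k$. Take vertices $O,A_i,B_i,Y$. Let $OA_i$, $B_1Y$ and $OY$ have colour $0$, let $OB_i$ have colour $1$, and let $A_iB_i$ be vertical. For a sum, add a vertex $R$ with $A_kR$ vertical, $B_jR$ of colour $0$ and $A_iR$ of colour $1$. For a product, add vertices $U,R$ with $A_1U$ and $A_jR$ vertical, $B_iU$ and $B_kR$ of colour $0$, and $OU$ and $OR$ of a new colour. Let $\pi$ be the pair of $t_Oe_1$ and $t_Ye_1$.

Suppose that all pairs except possibly $\pi$ lift. After a translation and a shear, $O$ is the origin and colour $0$ has slope $0$. Then $\pi$ fails exactly when $q_{B_1}\ne0$. In that case we can rescale both axes so that $B_1=(1,1)$. Then $A_i=(a_i,0)$ and $B_i=(a_i,a_i)$ with $a_1=1$, and the added vertices express precisely the given equations. Conversely, every solution yields such a placement.
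\end{proof}

\section{A Local Buchberger Algorithm}

Let $\V$ be a tuple of non-zero vectors generating a module $M\subseteq F$, and let $\sigma$ be an ordering. We treat two cases at once.
\begin{itemize}
\item In the \textbf{graded case}, $P$ is positively graded as in \cite{CKR} and the vectors in $\V$ are homogeneous. The degree of a pair is that of $\ell_{ij}e_{\gamma_i}$, and degrees are compared lexicographically.
\item In the \textbf{general case} there is no assumption on $\V$, and we assign the degree $0$ to all vectors and pairs.
\end{itemize}
Below, $Z$, $Z^0$ and local completeness refer to the leading terms of the current tuple $\G$. Vectors are made monic when they are appended to $\G$, and $\NR_{\sigma,\G}$ denotes the remainder of the division algorithm. \emph{Irredundant} means minimal with respect to inclusion.

\begin{thm}[\textbf{Local Buchberger Algorithm}]\label{algo}
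Consider the following steps.
\begin{itemize}
\item[1)] Start with $\G=\emptyset$, $D=\emptyset$ and $\W=\V$.
\item[2)] Choose an irredundant set $B$ of critical pairs such that $\langle D\cup B\rangle+Z^0=Z$. If $B$ and $\W$ are empty, return $\G$. Otherwise let $d$ be the least degree occurring in $B$ or $\W$, and let $B_d$ be the set of pairs of degree $d$ in $B$.
\item[3)] If $\W$ contains a vector $v$ of degree $d$, remove it from $\W$, append $\NR_{\sigma,\G}(v)$ to $\G$ unless it is zero, and go to 2).
\item[4)] If $D\cup B_d$ is locally complete, choose an irredundant $B'\subseteq B_d$ such that $D\cup B'$ is locally complete. Otherwise put $B'=B_d$.
\item[5)] Treat the pairs $(i,j)\in B'$ in turn: add $(i,j)$ to $D$ and compute $\NR_{\sigma,\G}(S_{ij})$. As soon as a remainder is non-zero, append it to $\G$ and go to 2).
\item[6)] If $D$ is locally complete, add all critical pairs of $\G$ to $D$. In either case go to 2).
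\end{itemize}
This is an algorithm with the following properties.
\begin{itemize}
\item[a)] It returns a $\sigma$-Gr\"obner basis of $M$.
\item[b)] In the graded case the result is a minimal Gr\"obner basis, and the pairs treated in step~5) correspond to a \emph{subset} of a minimal system of generators of the syzygy module $Z$ of its leading terms. For $r=1$ the same holds with $Z/Z^0$ in place of $Z$.
\item[c)] Suppose that step 4) finds $D\cup B_d$ locally complete and that the current leading terms satisfy the hypothesis of Corollary~\ref{exact}. Then $D\cup B'$ is a test set, and it ceases to be one if any pair of $B'$ is omitted. In the general case, the pairs treated after the last change of $\G$, if any, form one such set $B'$ whenever the final leading terms satisfy that hypothesis.
\item[d)] Let $\V$ be a minimal Gr\"obner basis whose leading terms satisfy that hypothesis. In the graded case, assume also that its elements have equal degrees and that $Z/Z^0$ is generated in a single degree. Then the treated pairs form an irredundant test set.
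\end{itemize}
\end{thm}

\begin{proof}
We start with a). At the beginning of each step, $\G$ and $\W$ together generate $M$ and all pairs in $D$ lift. Indeed, a treated pair lifts once its remainder is zero or has been appended, and liftings persist when $\G$ grows. In step 6) the new pairs lift because $\G$ is a Gr\"obner basis of $\langle\G\rangle$ by Theorem~\ref{local}.

Each pass through the loop shortens $\W$, or enlarges the module generated by the leading terms, or reaches step 6). In the last case it adds to $D$ the non-empty set $B_d$, which was disjoint from $D$. The first two events happen finitely often, and a fixed $\G$ has finitely many pairs. So the procedure stops. At that point $\W=\emptyset$ and $D$ is complete at every prime, so Theorem~\ref{local} gives a).

Next we prove b). When step 2) selects $d$, the module $\langle D\rangle+Z^0$ contains all homogeneous elements of $Z$ of degree less than $d$. A vector appended during this pass has degree $d$, and its leading term is not a multiple of an earlier one. So all its critical pairs have degree greater than $d$, and $Z$ does not change in degrees at most $d$. Since $D$ and $Z^0$ only grow, the next set $B$ has no pair of degree less than $d$. Hence $d$ never decreases. It follows that the result is a minimal Gr\"obner basis, and that $Z$ and $\m Z$ are already final in degree $d$ when a pair of degree $d$ is treated.

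By the graded version of Nakayama's lemma, the classes of the pairs in $B$ are linearly independent in $Z/(\langle D\rangle+Z^0+\m Z)$, where $D$ is taken at step 2). So a treated pair of degree $d$ is not in the span of the pairs treated earlier modulo $Z^0+\m Z$. Therefore the treated pairs are linearly independent in the final $Z/\m Z$, and they extend to a minimal system of generators. For $r=1$, a trivial syzygy involving a later vector is a multiple of a critical syzygy of degree greater than $d$. So $Z^0$ is also final in degree $d$, and the argument applies to $Z/Z^0$.

The first claim of c) follows from Corollary~\ref{exact} and the choice of $B'$. In the general case $B_d=B$, so $D\cup B_d$ is always locally complete. After the last change of $\G$, the tuple $\W$ is emptied first. Then at most one set $B'$ is treated, since step 6) puts all pairs into $D$.

In the situation of d), all of $\V$ is read before any pair is treated, and its leading terms are unchanged. Thus step 4) is first reached, if at all, with $D=\emptyset$ and $B_d=B$. All remainders are zero, and c) applies. If step 4) is never reached, no pair is treated and the empty set is a test set.
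\end{proof}

\begin{remark}
Let us comment on the cost.
\begin{itemize}
\item[a)] The algorithm of \cite{CKR} treats a whole minimal system of generators of $Z$. By part b), ours never treats more pairs.
\item[b)] Steps 2), 4) and 6) use only the leading terms. The sets $B$ and $B'$ can be found by deleting pairs one at a time. By Lemma~\ref{graph}, applied to $\m$ or to an associated prime, each test at one prime takes time polynomial in the size of the list of leading terms.
\item[c)] The number of associated primes can be exponential in $n$. One may use instead any family of monomial primes such that each associated prime lies in one of them. Parts a) and b) of the theorem remain valid. The family $\{\m\}$ gives minimal generating sets combined with the product criterion.
\end{itemize}
\end{remark}

\section{Examples and Conclusions}

In both examples below the input is a Gr\"obner basis of quadrics and $Z$ is generated in degree~3. So Theorem~\ref{algo}.d applies, and the product criterion removes no minimal pair. The leading terms have no common factor.

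\begin{example}
Let $a\ge2$, and take a homogeneous Gr\"obner basis with the $s=2a$ leading terms $x_iy_j$, where $1\le i\le a$ and $j\in\{1,2\}$. The minimal system of critical pairs consists of the $a^2=s^2/4$ pairs whose terms share an indeterminate.

The minimal primes are $(x_1,\dots,x_a)$ and $(y_1,y_2)$. By Corollary~\ref{sqfree}, a test set must join $x_iy_1$ to $x_iy_2$ for each $i$ and connect $\{x_1y_j,\dots,x_ay_j\}$ for each $j$, and this suffices. So every irredundant test set has $a+2(a-1)=3s/2-2$ elements.
\end{example}

\begin{example}
Consider the minors $x_iy_j-x_jy_i$ of a generic $2\times n$ matrix. They form a Gr\"obner basis with leading terms $x_iy_j$ for $i<j$. We denote the index of this term by $[i,j]$. The minimal system of critical pairs consists of the $2\binom n3$ pairs which agree in the first or in the second entry.

The minimal primes are $(x_1,\dots,x_{c-1},y_{c+1},\dots,y_n)$ for $1\le c\le n$. At such a prime, $x_iy_j$ becomes $x_i$ if $j\le c$, becomes $y_j$ if $i\ge c$, and is unchanged if $i<c<j$. Taken over all $c$, the conditions of Corollary~\ref{sqfree} say the following about each $[i,j]$ with $j\ge i+2$.
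\begin{itemize}
\item It is paired with some $[i,j']$ with $j'<j$, and with some $[i',j]$ with $i'>i$.
\item For each $c$ with $i<c<j$, one of these partners has $j'\le c$ or $i'\ge c$.
\end{itemize}
The first condition requires $2\binom{n-1}2$ different pairs. Both conditions survive if we keep for each $[i,j]$ only the partner with the least $j'$ and the partner with the greatest $i'$. Hence every irredundant test set has exactly $(n-1)(n-2)$ elements. The table lists the resulting numbers of treated pairs.
\begin{center}
\begin{tabular}{|r|r|r|r|r|}
\hline
$n$ & basis elements & all pairs & algorithm of \cite{CKR} & Theorem~\ref{algo}\\
\hline
4 & 6 & 15 & 8 & 6\\
10 & 45 & 990 & 240 & 72\\
30 & 435 & 94,395 & 8,120 & 812\\
100 & 4,950 & 12,248,775 & 323,400 & 9,702\\
\hline
\end{tabular}
\end{center}
The minors themselves have $2\binom n3$ independent linear syzygies. So any method which spends one reduction to zero on each minimal non-Koszul syzygy needs at least that many reductions. This includes the signature algorithm analysed in \cite{RS}.
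\end{example}

\subsection*{Conclusions}

A minimal system of generators of the critical syzygies is in general not a minimal test set. Without embedded primes, the test sets are exactly the locally complete sets. For ideals, Proposition~\ref{factor} extends the description to all leading term ideals which have no embedded primes after their common factor is removed. What remains open is the exact condition at an embedded prime which belongs to a single component and is not explained by a common factor.

On the algorithmic side, the optimality in Theorem~\ref{algo} concerns the verification of the current tuple, not the whole history of a computation. In the graded case, localization saves pairs only when the pending pairs of lowest degree already make $D$ locally complete. Finally, the numbers above are exact counts of pairs. We have not implemented the algorithm and make no claim about running times.

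\end{document}
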